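# The complexity of iterative roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-th iterative root of a map $f:X\to X$ is a map $g:X\to X$ whose $k$-fold iterate is $f$. Criteria for the existence of such roots are classical, but to our knowledge it has remained open whether existence can be decided in polynomial time for finite $X$, even when $k=2$. We prove that this problem is NP-complete for every $k\ge2$, already for maps whose third iterate is constant. We also determine its complexity under every combination of bounds on the height and the in-degree of the functional graph of $f$. Square roots turn out to be exceptional: they can be found in polynomial time whenever the in-degree is bounded, whereas for each $k\geq3$ the problem stays NP-complete at in-degree $2$ and height $2$. Finally, we show that the self-maps of $\mathbb N$ with a $k$-th root form a complete analytic set, so that no Borel criterion describes them.

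## 1 Introduction

Let $X$ be a set, let $f:X\to X$ be a map, and let $k\ge2$ be an integer. A *$k$-th (iterative) root* of $f$ is a map $g:X\to X$ with $g^k=f$, where powers of maps denote iterates. If $f$ describes one time step of a dynamical system, then a $k$-th root divides this step into $k$ identical shorter steps on the same states. In algebraic terms, the maps with a $k$-th root are the $k$-th powers in the full transformation semigroup of $X$.

The question of which maps have roots goes back to Babbage [2]; see [3] for a survey. Isaacs [10] studied square roots on arbitrary sets through the orbit structure of $f$, and Łojasiewicz [15] solved the problem for bijections. For finite $X$, Snowden and Howie [17] gave an easily checked necessary condition for the existence of a square root, and a considerably more involved condition that is necessary and sufficient. Higgins [8] described a graph-theoretic method for constructing all square roots, and Kozyra [13] designed and compared several search algorithms. Further obstructions were found by Bhat and Gopalakrishna [4].

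To our knowledge, neither a polynomial-time test nor a hardness result has been available for finite $X$. In this paper, we determine the complexity of the problem and locate the boundary between its easy and hard cases.

We need some terminology. The *functional graph* of $f$ has vertex set $X$ and the arcs $x\to f(x)$. Its weakly connected components are the *components* of $f$, and $f$ is *connected* if there is only one of them. A point is *periodic* if it lies on a cycle, and *transient* otherwise. We write $\operatorname{per}(f)$ for the set of periodic points. The *depth* $\operatorname{dp}_f(x)$ is the least $t\ge0$ such that $f^t(x)$ is periodic. If $X$ is finite, then all depths are finite and each component contains exactly one cycle. In this case, the *height* of $f$ is the largest depth of a point, and the *in-degree* of $f$ is the largest size of a fibre $f^{-1}(x)$.

**Definition 1.1.** Let $k\ge2$, $h\in\{0,1,\ldots,\infty\}$ and $\Delta\in\{1,2,\ldots,\infty\}$. We denote by $\mathrm{Root}(k,h,\Delta)$ the following problem: given the table of values of a self-map $f$ of a finite set, of height at most $h$ and in-degree at most $\Delta$, decide whether $f$ has a $k$-th root.

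The unrestricted problem is $\mathrm{Root}(k,\infty,\infty)$. Our main result covers all values of the three parameters.

**Theorem 1.2.** *The problem $\mathrm{Root}(k,h,\Delta)$ is NP-complete in each of the following cases:*

1. *$k=2$, $h\ge3$ and $\Delta=\infty$;*
2. *$k\ge3$, $h\ge2$ and $\Delta\ge2$.*

*In all other cases, it can be solved in polynomial time.*

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no family of obstructions that can be verified in polynomial time accounts for all maps without a $k$-th root.

The hardness in Theorem 1.2 has two sources. One is the choice of which components of $f$ to merge into a component of $g$. The other is present in a single tree, but requires large fibres, as the next result shows.

**Theorem 1.3.** *Let $k\ge2$ be fixed.*

1. *Deciding whether $f$ has a $k$-th root is NP-complete for maps $f$ such that $f^3$ is constant.*
2. *For each fixed $\Delta<\infty$, it can be decided in polynomial time whether a connected map of in-degree at most $\Delta$ has a $k$-th root.*

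The following example shows the mechanism behind statement (1). On $\{0,1,\ldots,11\}$, let $f$ be given by $f(0)=0$ and
$$10\mapsto6\mapsto2\mapsto0,\qquad 11\mapsto7\mapsto3\mapsto0,\qquad 8\mapsto4\mapsto1\mapsto0,\qquad 9\mapsto5\mapsto1.$$
It has the square root $g$ given by $g(0)=0$ and
$$10\mapsto8\mapsto6\mapsto4\mapsto2\mapsto1\mapsto0,\qquad 11\mapsto9\mapsto7\mapsto5\mapsto3\mapsto1.$$
The points $2,3,1$ have $1,1,2$ pre-images under $f$ respectively, and the arcs $2\to1$ and $3\to1$ of $g$ express the identity $1+1=2$. If we enlarge $f$ by a path $13\mapsto12\mapsto1$, these numbers become $1,1,3$, and by Proposition 3.1.2 there is no square root any more.

For countable sets, we obtain an obstruction that does not depend on any complexity-theoretic assumption. We give $\mathbb N^{\mathbb N}$ the product topology.

**Theorem 1.4.** *For each $k\ge2$, the set of maps $\mathbb N\to\mathbb N$ that have a $k$-th root is a complete analytic subset of $\mathbb N^{\mathbb N}$. In particular, it is not a Borel set.*

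Let us mention the closest earlier hardness results. Recognizing squares of undirected graphs is NP-complete by Motwani and Sudan [16], and so is recognizing $k$-th powers of directed graphs by Kutz [14]. In those problems, both the input and the root are relations rather than maps.

Agarwal, Fox, Nath, Sidiropoulos and Wang [1] used a number partitioning problem to prove that the Gromov–Hausdorff distance between two metric trees is NP-hard to compute, and they related this distance to interleavings of trees. An interleaving is a pair of maps between two trees whose composites are shifts towards the root, so it resembles a square root. We also use number partitioning for Theorem 1.3(1), though in our setting the division of the points among the interleaved trees is not given.

For continuous self-maps of an interval, Humke and Laczkovich [9] proved that the iterates form a non-Borel set. Theorem 1.4 is a counterpart in which no continuity is required of $f$ or $g$.

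Here is an overview of the paper.

1. In Section 2, we characterize when a root on the periodic points extends to all of $X$.
2. In Section 3, we determine when the maps in two special families have roots. The first family encodes sums of integers, the second one cliques in graphs.
3. In Section 4, we derive our algorithms and prove Theorems 1.2 and 1.3.
4. In Section 5, we prove Theorem 1.4.

Section 6 lists some open problems, and the Appendix collects the notation.

## 2 Preparations

Throughout the paper, $k\ge2$ is fixed. When a set is partitioned into an indexed family of subsets, we allow some of them to be empty.

### 2.1 Depths, cycles and components

The following facts are well known. We state them in a form that also applies in Section 5.

**Lemma 2.1.1.** *Let $f:X\to X$ be a map under which every point has finite depth, and let $g^k=f$.*

1. *We have $\operatorname{per}(g)=\operatorname{per}(f)$, and $\operatorname{dp}_f(x)=\lceil \operatorname{dp}_g(x)/k\rceil$ for all $x\in X$.*
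2. *A component of $g$ with cycle length $L$ is the union of $d=\gcd(k,L)$ components of $f$, each with cycle length $L/d$.*
3. *If all cycles of $f$ have the same length $\ell$ and $k\mid\ell$, then every cycle of $g$ has length $k\ell$ and is the union of $k$ cycles of $f$.*

*Proof.* If $g^m(x)=x$, then $f^m(x)=x$, and if $f^m(x)=x$, then $g^{km}(x)=x$. Hence the periodic points agree, and $f^t(x)$ is periodic if and only if $kt\ge\operatorname{dp}_g(x)$. This proves (1).

On a cycle of $g$ of length $L$, the map $f$ acts like the translation by $k$ of $\mathbb Z/L\mathbb Z$, which gives (2). In the situation of (3), we have $L=d\ell$, so $k\mid L$ and $d=k$. ∎

For $q\in\operatorname{per}(f)$, we denote by $\operatorname{ch}(q)$ the set of transient pre-images of $q$ under $f$. Negative powers of $g$ always refer to the permutation that $g$ induces on the periodic points.

**Lemma 2.1.2.** *Let $X$ be finite, let $g^k=f$, let $z$ be a point with $\operatorname{dp}_f(z)=2$, and set $q=f^2(z)$. Then for each $i\in\{1,\ldots,k-1\}$, at least one of the sets $\operatorname{ch}(g^i(q))$ and $\operatorname{ch}(g^{i-k}(q))$ is non-empty.*

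*Proof.* By Lemma 2.1.1(1), we have $\operatorname{dp}_g(z)=k+e$ with $1\le e\le k$. Set $j=i$ if $i<e$, and $j=i-k$ otherwise. The point $g^{k+j}(z)$ has depth $e-j\in\{1,\ldots,k\}$ under $g$. It is therefore transient, and its image $g^{2k+j}(z)$ under $f$ is periodic. Since $g^{2k}(z)=q$, this image is $g^j(q)$. ∎

### 2.2 Extending a root from the periodic points

In this subsection, $X$ is finite and $T$ is the set of transient points of $f$.

**Definition 2.2.1.** Let $A_1,\ldots,A_k\subseteq T$, and extend this sequence by setting $A_{j+k}=f^{-1}(A_j)$ for $j\ge1$. The tuple $(A_1,\ldots,A_k)$ is *feasible* if there are maps $\varphi_j:A_{j+1}\to A_j$ for $j\ge1$ such that
$$\varphi_j\circ\varphi_{j+1}\circ\cdots\circ\varphi_{j+k-1}=f|_{A_{j+k}}\quad\text{for all }j\ge1. \tag{1}$$
The *weight* of the tuple is $\sum_{j\ge1}|A_j|$.

The weight is finite, because taking pre-images of transient points increases their depth. One should think of the $A_j$ as the successive levels of the tree above a periodic point in the functional graph of a root.

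**Proposition 2.2.2.** *Let $g_0$ be a $k$-th root of $f|_{\operatorname{per}(f)}$. Then $g_0$ extends to a $k$-th root of $f$ if and only if there are partitions*
$$\operatorname{ch}(q)=B_1(q)\sqcup\cdots\sqcup B_k(q)\qquad(q\in\operatorname{per}(f))$$
*such that for every $q\in\operatorname{per}(f)$, the tuple*
$$\big(B_1(g_0^{k-1}(q)),\,B_2(g_0^{k-2}(q)),\,\ldots,\,B_k(q)\big) \tag{2}$$
*is feasible.*

*Proof.* Let $g$ be a root extending $g_0$. For $q\in\operatorname{per}(f)$, let $B_j(q)$ consist of the points in $\operatorname{ch}(q)$ that have depth $j$ under $g$. By Lemma 2.1.1(1), the sets $B_1(q),\ldots,B_k(q)$ partition $\operatorname{ch}(q)$. For $j\ge1$, set
$$A_j(q)=\{x\in X:\operatorname{dp}_g(x)=j,\ g^j(x)=q\}.$$
Then $A_j(q)=B_j(g_0^{k-j}(q))$ for $j\le k$, and $A_{j+k}(q)=f^{-1}(A_j(q))$ for all $j\geq 1$. The restrictions of $g$ to the sets $A_{j+1}(q)$ satisfy (1), so the tuple (2) is feasible.

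Conversely, assume that such partitions are given, and let $(A_j(q))_{j\ge1}$ be the sequence extending the tuple (2). Since $g_0$ is a permutation, the sets $A_j(q)$ with $j\le k$ and $q\in\operatorname{per}(f)$ partition the set of points of depth $1$ under $f$. Taking iterated pre-images, we see that all the sets $A_j(q)$ together partition $T$.

We extend $g_0$ to a map $g$ by sending $A_1(q)$ to $q$, and by using on $A_{j+1}(q)$ the map $\varphi_j$ provided by the feasibility of (2). Let $x\in A_j(q)$. If $j>k$, then $g^k(x)=f(x)$ by (1). If $j\le k$, then $g^k(x)=g_0^{k-j}(q)=f(x)$. ∎

Feasibility obeys the following recursion.

**Lemma 2.2.3.** *A tuple $(A_1,\ldots,A_k)$ is feasible if and only if there are partitions*
$$A_j=\bigsqcup_{a\in A_1}A_j^a\qquad(j=2,\ldots,k)$$
*such that $(A_2^a,\ldots,A_k^a,f^{-1}(a))$ is feasible for every $a\in A_1$. For any such partitions, each of these tuples has smaller weight than $(A_1,\ldots,A_k)$, whether it is feasible or not.*

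For $A_1=\emptyset$, the condition says that all $A_j$ are empty.

*Proof.* Assume that maps $\varphi_j$ satisfying (1) are given. For $a\in A_1$ and $j\ge2$, let $A_j^a$ be the fibre of $\varphi_1\circ\cdots\circ\varphi_{j-1}:A_j\to A_1$ over $a$. By (1), we have $A_{k+1}^a=f^{-1}(a)$, and $A_{j+k}^a=f^{-1}(A_j^a)$ for $j\ge2$. The restrictions of $\varphi_2,\varphi_3,\ldots$ show that $(A_2^a,\ldots,A_{k+1}^a)$ is feasible.

Conversely, let partitions of $A_2,\ldots,A_k$ be given. Set $A_{k+1}^a=f^{-1}(a)$, and $A^a_{j+k}=f^{-1}(A_j^a)$ for $j\ge2$. Then $A_j=\bigsqcup_aA_j^a$ for every $j\ge2$, which implies the assertion on weights.

Now assume that all the smaller tuples are feasible. Their maps $A_{j+1}^a\to A_j^a$ combine to maps $\varphi_j:A_{j+1}\to A_j$ that satisfy (1) for $j\ge2$. Let $\varphi_1$ take the value $a$ on $A_2^a$. Then $\varphi_1\circ\cdots\circ\varphi_k$ takes the value $a$ on $A_{k+1}^a=f^{-1}(a)$, which is (1) for $j=1$. ∎

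### 2.3 Cyclic systems of constraints

If $g_0$ is a single cycle, then each condition in Proposition 2.2.2 involves $k$ consecutive points of that cycle. Such systems can be solved by standard dynamic programming.

**Lemma 2.3.1.** *Consider variables $v_t$ for $t\in\mathbb Z/L\mathbb Z$, each with a given list of at most $D$ possible values, and for each $t$ a constraint on $(v_t,\ldots,v_{t+k-1})$. For fixed $k$, one can find a solution or conclude that there is none using a number of steps and constraint evaluations that is polynomial in $L$ and $D$.*

*Proof.* If $L<2k$, we try all assignments. Otherwise, we go through the at most $D^{k-1}$ assignments to $v_0,\ldots,v_{k-2}$.

For each of them, and successively for $t=k-1,\ldots,L-1$, we list the values of $(v_{t-k+2},\ldots,v_t)$ that occur in an extension to $v_0,\ldots,v_t$ satisfying the constraints with indices $0,\ldots,t-k+1$. Each list is obtained from the previous one with at most $D^k$ evaluations. The $k-1$ remaining constraints involve only the first $k-1$ and the last $k-1$ variables, so they can be tested on the final list. ∎

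## 3 Roots in two families of functional graphs

### 3.1 Trees of height three

Let $s=(s_i)_{i\in I}$ be a non-empty finite family of positive integers. We define a map $f_s$ on the set consisting of a point $o$, points $x_i$ for $i\in I$, and points $y_{i,j}$ and $z_{i,j}$ for $i\in I$ and $1\le j\le s_i$, by
$$z_{i,j}\mapsto y_{i,j}\mapsto x_i\mapsto o\mapsto o.$$
The third iterate of $f_s$ is constant.

**Definition 3.1.1.** A *$k$-layering* of $s$ is a partition $I=I_1\sqcup\cdots\sqcup I_k$ together with maps $\pi_t:I_{t+1}\to I_t$ for $1\le t<k$ such that
$$s_i=\sum_{j\in\pi_t^{-1}(i)}s_j\qquad\text{for all }t<k\text{ and }i\in I_t. \tag{3}$$

**Proposition 3.1.2.** *The map $f_s$ has a $k$-th root if and only if $s$ has a $k$-layering.*

*Proof.* Let $g^k=f=f_s$, and let $L_t$ be the set of points of depth $t$ under $g$. By Lemma 2.1.1(1), the $x_i$ make up $L_1\cup\cdots\cup L_k$, the $y_{i,j}$ make up $L_{k+1}\cup\cdots\cup L_{2k}$, and the $z_{i,j}$ make up $L_{2k+1}\cup\cdots\cup L_{3k}$.

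All $x_i$ and $y_{i,j}$ lie in the image of $f$, and hence in that of $g$. Thus $g:L_{t+1}\to L_t$ is surjective for $1\le t\le 2k$. Since each $y_{i,j}$ has exactly one pre-image under $f$, we obtain
$$|L_{k+1}|\le|L_{k+2}|\le\cdots\le|L_{2k+1}|=|L_{k+1}|.$$
Therefore, $g:L_{t+1}\to L_t$ is bijective for $k+1\le t\le2k$.

Set $I_t=\{i:x_i\in L_t\}$, and define $\pi_t$ by $g(x_j)=x_{\pi_t(j)}$ for $j\in I_{t+1}$. Let $t<k$ and $i\in I_t$. The set $f^{-1}(x_i)$ has $s_i$ elements and lies in $L_{t+k}$, so its pre-image under $g$ also has $s_i$ elements. As $f$ and $g$ commute, this pre-image is
$$f^{-1}(g^{-1}(x_i))=\bigsqcup_{j\in\pi_t^{-1}(i)}f^{-1}(x_j).$$
This proves (3).

Conversely, let a $k$-layering be given. Choose pairwise disjoint sets $W_i$ of size $s_i$ for $i\in I_k$, and let $W$ be their union. For $t=k-1,\ldots,1$ and $i\in I_t$, set $W_i=\bigcup_{\pi_t(j)=i}W_j$. For each $t$, the sets $W_i$ with $i\in I_t$ partition $W$, and $|W_i|=s_i$ by (3).

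We define a map $g$ on
$$\{o\}\cup\{x_i:i\in I\}\cup\big(W\times\{1,\ldots,2k\}\big)$$
as follows:

- $g(w,t)=(w,t-1)$ for $t\ge2$;
- $g(w,1)=x_i$, where $i\in I_k$ and $w\in W_i$;
- $g(x_j)=x_{\pi_t(j)}$ for $j\in I_{t+1}$;
- $g(x_i)=o$ for $i\in I_1$, and $g(o)=o$.

For $1\le t\le k$, the iterate $g^k$ sends $(w,k+t)$ to $(w,t)$, and it sends $(w,t)$ to the point $x_i$ with $i\in I_t$ and $w\in W_i$. It sends every $x_i$ to $o$. Hence $g^k$ equals $f_s$ up to renaming the points. ∎

### 3.2 Cycles with short tails

Let $G$ be a simple graph with vertex set $\{1,\ldots,n\}$. We set
$$\ell=1000kn\qquad\text{and}\qquad a_u=100n+10u\quad(1\le u\le n).$$
For each vertex $u$, we define $w_u:\mathbb Z/\ell\mathbb Z\to\{0,1,2\}$ by
$$w_u(t)=\begin{cases}2,&\text{if }t\in\{0,a_u\},\\ 1,&\text{if }t\in\{a_v-1,a_v\}\text{ for a neighbour }v\text{ of }u,\\ 0,&\text{otherwise.}\end{cases}$$

The map $f_G$ has one component for each vertex $u$. This component consists of a cycle $p_u(t)\mapsto p_u(t+1)$, where $t\in\mathbb Z/\ell\mathbb Z$, and for each $t$ a directed path of $w_u(t)$ transient points leading into $p_u(t)$. Thus $f_G$ has height $2$ and in-degree $2$.

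By Lemma 2.1.2, a tail of length $2$ needs nearby tails on all cycles with which its own cycle is merged. The tails of length $1$ are placed so that only the neighbours of $u$ can meet both demands of the $u$-th cycle at once.

**Proposition 3.2.1.** *The map $f_G$ has a $k$-th root if and only if the vertex set of $G$ can be partitioned into cliques of size $k$.*

*Proof.* Let $g^k=f=f_G$. By Lemma 2.1.1(3), the cycles of $g$ partition the vertices of $G$ into sets of size $k$. Let $u\ne v$ lie in the same set. We show that they are adjacent.

Because $g$ commutes with $f$, there are $i\in\{1,\ldots,k-1\}$ and $r\in\mathbb Z/\ell\mathbb Z$ such that for all $t$,
$$g^i(p_u(t))=p_v(t+r),\qquad\text{and thus}\qquad g^{i-k}(p_u(t))=p_v(t+r-1).$$
Let $S$ be the set of integers consisting of $0$, $a_v$ and the $a_{v'}$ for the neighbours $v'$ of $v$. The support of $w_v$ is contained in $S+\{-1,0\}$.

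For $t\in\{0,a_u\}$, Lemma 2.1.2 shows that $w_v(t+r)$ or $w_v(t+r-1)$ is non-zero, so $t+r\in S+\{-1,0,1\}$ modulo $\ell$. Subtracting the two relations, we get
$$a_u\equiv\alpha-\beta+\varepsilon\pmod\ell\qquad\text{with }\alpha,\beta\in S\text{ and }|\varepsilon|\le2.$$
The two sides differ by at most $220n+2<\ell$, so they are equal as integers. If $\alpha=0$ or $\beta\ne0$, then the right-hand side is at most $10n+2<a_u$. Hence $\beta=0$, and $\alpha=a_{v'}$, where $v'$ is $v$ or a neighbour of $v$. Now $|a_u-a_{v'}|\le2$ forces $u=v'$. Since $u\ne v$, the vertices $u$ and $v$ are adjacent.

For the converse, it suffices to construct a root on the union of the components belonging to a clique $\{u_0,\ldots,u_{k-1}\}$. We index their periodic points by $\mathbb Z/k\ell\mathbb Z$, setting
$$q(kt+i)=p_{u_i}(t)\qquad(0\le i<k),$$
and we define $g(q(m))=q(m+1)$. Then $g^k=f$ on these points. Whenever they exist, we write $y(m)$ for the transient pre-image of $q(m)$ under $f$, and $z(m)$ for the pre-image of $y(m)$ under $f$.

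The point $z(m)$ exists precisely for $m\in\{0,\ldots,k-1\}$ and for the $k$ indices $m_i=ka_{u_i}+i$. Each of the indices $m_i-k+1,\ldots,m_i-1$ has the form $kt+j$ with $t\in\{a_{u_i}-1,a_{u_i}\}$ and $j\ne i$. Since $u_j$ is adjacent to $u_i$, the tail at such an index has length exactly $1$. The intervals $\{m_i-k+1,\ldots,m_i\}$ are disjoint from each other and from $\{0,\ldots,k-1\}$.

We may therefore define $g$ on the transient points by the paths
$$z(0)\mapsto\cdots\mapsto z(k-1)\mapsto y(0)\mapsto\cdots\mapsto y(k-1)\mapsto q(0)$$
and, for $0\le i<k$,
$$z(m_i)\mapsto y(m_i-k+1)\mapsto\cdots\mapsto y(m_i)\mapsto q(m_i-k+1),$$
together with $y(m)\mapsto q(m-k+1)$ for every remaining $y(m)$. In each case, $k$ steps lead from $z(m)$ to $y(m)$ and from $y(m)$ to $q(m)$. Hence $g^k=f$. ∎

## 4 Algorithmic complexity analysis

### 4.1 Framework and auxiliary results

Maps are given by their tables of values, so polynomial time means time polynomial in $N=|X|$. The periodic points, depths and components of $f$ can be computed in polynomial time. All problems in Theorems 1.2 and 1.3 lie in NP, since a root serves as a certificate.

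We use three published results.

- **3-Partition** [7, Problem SP15]. The following problem is NP-complete even if all numbers are written in unary: given positive integers $B$ and $a_1,\ldots,a_{3m}$ with $B/4<a_i<B/2$ and $\sum_i a_i=mB$, decide whether the $a_i$ can be partitioned into $m$ groups, each with sum $B$.
- **Clique factors** (Kirkpatrick and Hell [12]). For each fixed $k\ge3$, it is NP-complete to decide whether the vertex set of a graph can be partitioned into cliques of size $k$.
- **Matchings** (Edmonds [6]). In polynomial time, one can find a perfect matching of a graph or conclude that there is none.

We start with maps of height at most $1$. For permutations, the following criterion is classical (see [15]).

**Lemma 4.1.1.** *For $\ell\ge1$, let $k_\ell$ be the largest divisor of $k$ all of whose prime factors divide $\ell$. A map $f$ of height at most $1$ has a $k$-th root if and only if, for each $\ell$, the number of its cycles of length $\ell$ is divisible by $k_\ell$.*

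*Proof.* If a cycle of a root consists of $d$ cycles of $f$ of length $\ell$, then $d=\gcd(k,d\ell)$ by Lemma 2.1.1(2). Thus $d\mid k$ and $\gcd(k/d,\ell)=1$, whence $k_\ell\mid d$. This proves necessity.

Conversely, $\gcd(k,k_\ell\ell)=k_\ell$, so the $k$-th power of a cycle of length $k_\ell\ell$ consists of $k_\ell$ cycles of length $\ell$. Under the stated condition, $f|_{\operatorname{per}(f)}$ therefore has a $k$-th root $g_0$. It extends to a root of $f$ by $g(y)=g_0^{1-k}(f(y))$ for transient $y$. ∎

Next, we decide feasibility in two situations.

**Lemma 4.1.2.** *Let $\Delta<\infty$ be fixed, and let $f$ have in-degree at most $\Delta$. In polynomial time, one can list all feasible tuples $(A_1,\ldots,A_k)$ in which each $A_j$ is contained in a fibre of $f$.*

*Proof.* There are at most $(2^\Delta N)^k$ tuples of sets of transient points in which each entry is contained in a fibre. We process them in order of increasing weight. For each of them, Lemma 2.2.3 requires us to inspect at most $\Delta^{\Delta(k-1)}$ systems of partitions. Each system gives at most $\Delta$ tuples. These have smaller weight and their entries are again contained in fibres, so they have already been processed. ∎

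We call a point *fertile* if it has a pre-image under $f$. For $A\subseteq X$, let $\iota(A)$ be the number of fertile points in $A$, and set $\sigma(A)=|f^{-1}(A)|$. The *profile* of $A$ is the triple $(|A|,\iota(A),\sigma(A))$.

**Lemma 4.1.3.** *Let $k=2$, let $f$ have height at most $2$, and let $A_1,A_2$ be sets of points of depth $1$. Then $(A_1,A_2)$ is feasible if and only if all of the following hold:*

1. *if $A_2\ne\emptyset$, then $A_1\ne\emptyset$;*
2. *$\iota(A_1)\le|A_2|$;*
3. *$\iota(A_2)\le\sigma(A_1)$.*

*Proof.* Here $A_j=\emptyset$ for $j\ge5$, so we need maps $\varphi_1,\varphi_2,\varphi_3$ with $\varphi_1\circ\varphi_2=f$ on $A_3$ and $\varphi_2\circ\varphi_3=f$ on $A_4$. Given $\varphi_2$, a suitable $\varphi_3$ exists if and only if every fertile point of $A_2$ lies in the image of $\varphi_2$. The first identity says that $\varphi_2$ maps $f^{-1}(a)$ into $\varphi_1^{-1}(a)$ for each $a\in A_1$.

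Hence $(A_1,A_2)$ is feasible if and only if there is a map $\varphi_1:A_2\to A_1$ such that for every $a\in A_1$, the fibre $\varphi_1^{-1}(a)$

- is non-empty if $a$ is fertile, and
- contains at most $|f^{-1}(a)|$ fertile points.

The three conditions are clearly necessary for this. Assume that they hold, and list $A_2$ with its fertile points first. By condition 2, we can send the first $\iota(A_1)$ points of the list bijectively to the fertile points of $A_1$. If fertile points of $A_2$ remain, then there are $\iota(A_2)-\iota(A_1)$ of them, and the fibres have room for $\sigma(A_1)-\iota(A_1)$ further fertile points. By condition 3, they can all be placed. By condition 1, any other points can be sent to an arbitrary element of $A_1$. ∎

**Proposition 4.1.4.** *In each of the following cases, it can be decided in polynomial time whether $f$ has a connected $k$-th root:*

1. *the in-degree of $f$ is at most a fixed $\Delta<\infty$;*
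2. *$k=2$ and the height of $f$ is at most $2$.*

*Proof.* A root is connected if and only if its restriction $g_0$ to $\operatorname{per}(f)$ is a single cycle. Fix $q_0\in\operatorname{per}(f)$, and write $q_t=g_0^t(q_0)$. Since $q_{t+k}=f(q_t)$, such a cycle $g_0$ is determined by $q_1,\ldots,q_{k-1}$. We can thus list all possible $g_0$ by testing at most $N^{k-1}$ candidates. For each of them, we decide the condition of Proposition 2.2.2 using Lemma 2.3.1.

In case (1), the variable $v_t$ ranges over the at most $k^\Delta$ partitions $B_1(q_t)\sqcup\cdots\sqcup B_k(q_t)$ of $\operatorname{ch}(q_t)$. The tuple (2) for $q=q_t$ depends only on $v_t,\ldots,v_{t+k-1}$, and we look it up in the list from Lemma 4.1.2.

In case (2), the variable $v_t$ is the profile of $B_1(q_t)$. Profiles are additive on disjoint unions, so $v_t$ also determines the profile of $B_2(q_t)$. There are at most $(N+1)^3$ profiles. Those attained by subsets of $\operatorname{ch}(q_t)$ can be listed in polynomial time: start with $(0,0,0)$, and for each point of $\operatorname{ch}(q_t)$ in turn, adjoin the sums of its profile with the profiles found before. By Lemma 4.1.3, the feasibility of $(B_1(q_{t+1}),B_2(q_t))$ can be read off from $v_t$ and $v_{t+1}$. ∎

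### 4.2 Proof of Theorem 1.3

#### 4.2.1 Proof of statement (1)

Let $(B;a_1,\ldots,a_{3m})$ be an instance of 3-Partition written in unary. We may assume that $m\ge2$. Set
$$M=(m+2)B,\qquad b_j=(m+j)M,\qquad c_j=b_j+B\quad(1\le j\le m),\qquad C=\sum_{j=1}^mc_j.$$
Let $s$ be the family consisting of all $a_i$, all $b_j$, all $c_j$, and $k-2$ copies of $C$. Its sum is $kC$, so $f_s$ can be constructed in polynomial time. By Proposition 3.1.2, it suffices to show that $s$ has a $k$-layering if and only if the instance has a solution.

Given a solution, we put the $a_i$ and $b_j$ into layer $k$, the $c_j$ into layer $k-1$, and one copy of $C$ into each other layer. We map $b_j$ and the $j$-th group of the solution to $c_j$. The remaining maps are constant, and (3) holds.

Conversely, let a $k$-layering be given. By (3), all layers have the same sum, which must be $C$. Thus each copy of $C$ fills a layer by itself. All other members of $s$ are smaller than $C$, so exactly $k-2$ layers are singletons. The maps $\pi_t$ are surjective, so these are the layers $1,\ldots,k-2$. The $a_i$, $b_j$ and $c_j$ therefore form the last two layers.

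Suppose that some $c_j$ lies in layer $k$. It is mapped to another member of $s$ of value $e\ge c_j$ in layer $k-1$, so $e\in\{b_{j'},c_{j'}\}$ with $j'>j$. It follows that
$$mB<M-B\le e-c_j\le(m-1)M<b_1.$$
By (3), the difference $e-c_j$ is a sum of members of $s$. This is impossible: it exceeds the sum of all $a_i$, and it is smaller than every other member of $s$.

Hence each $c_j$ lies in layer $k-1$ and is the sum of the members mapped to it, all of which are among the $a_i$ and $b_{j'}$. Since $mB<c_j<2b_1$, exactly one $b_{j'}$ occurs in this sum. The remaining summands add up to $(j-j')M+B$, which must lie between $0$ and $mB$. Thus $j'=j$, and the $a_i$ that are mapped to $c_j$ have sum $B$. These $m$ groups are disjoint, and their total is $mB$, so they form a solution. ∎

#### 4.2.2 Proof of statement (2)

By Lemma 2.1.1(2), every root of a connected map is connected. The statement now follows from Proposition 4.1.4(1). ∎

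### 4.3 Proof of Theorem 1.2

Hardness in case (1) follows from Theorem 1.3(1), since a map with constant third iterate has height at most $3$. In case (2), Proposition 3.2.1 shows that $G\mapsto f_G$ is a reduction from the clique factor problem. It runs in polynomial time, because $f_G$ has at most $3n\ell=3000kn^2$ points.

If $k\ge3$, the remaining cases are $h\le1$ and $\Delta=1$. A map of in-degree $1$ on a finite set is a permutation and has height $0$, so both are covered by Lemma 4.1.1.

If $k=2$, the remaining cases are $h\le2$ and $\Delta<\infty$. By Lemma 2.1.1(2), the map $f$ has a square root if and only if its components can be divided into singletons and pairs such that the restriction of $f$ to the union of each part has a connected square root. We decide this as follows.

1. Using Proposition 4.1.4, mark each component on which $f$ has a connected square root.
2. Using Proposition 4.1.4 again, form the graph $H$ whose vertices are the components of $f$, two of them being adjacent if $f$ has a connected square root on their union.
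3. Take two disjoint copies of $H$, and join the two copies of each marked vertex by an edge.
4. Accept if and only if the resulting graph has a perfect matching.

A division of the required kind is the same as a matching of $H$ that covers all unmarked vertices. A perfect matching in Step 4 restricts to such a matching on either copy of $H$. Conversely, such a matching can be used in both copies and completed with edges from Step 3. The algorithm is therefore correct, and every step takes polynomial time. ∎

**Remark 4.3.1.** All our algorithms produce a root when there is one, because the proofs in Sections 2 and 4.1 are constructive. For example, a non-constant polynomial of degree at most $\Delta$ over a finite field $\mathbb F_q$ induces a map of in-degree at most $\Delta$. For fixed $\Delta$, one can thus find a square root of this map, or exclude its existence, in time polynomial in $q$.

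## 5 Maps of countable sets

A subset of $\mathbb N^{\mathbb N}$ is *complete analytic* if it is analytic and every analytic subset of a zero-dimensional Polish space is its pre-image under a continuous map. Such a set is not Borel. We use the classical fact that, in the space of linear orders on $\mathbb N$, the orders that are not well-orders form a complete analytic set [11, Theorem 27.12].

### 5.1 Trees of descending sequences

For a countable linear order $K$, let $D(K)$ be the set of all finite sequences
$$\big((x_1,n_1),\ldots,(x_m,n_m)\big)\qquad\text{with }m\ge0,\quad x_1>\cdots>x_m\text{ in }K,\quad n_i\in\mathbb N.$$
We view $D(K)$ as a rooted tree, in which the parent of a non-empty sequence is obtained by deleting its last entry. This tree has an infinite branch if and only if $K$ is not a well-order. Let $K^+$ be the order obtained by placing a copy of the negative integers above $K$.

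The next lemma is an instance of the standard uniqueness argument for rank-homogeneous trees; see Calvert, Knight and Millar [5].

**Lemma 5.1.1.** *If $K$ is not a well-order, then the rooted trees $D(K)$ and $D(K^+)$ are isomorphic.*

*Proof.* Call an element of a linear order *grounded* if the set of smaller elements is well-ordered. The grounded elements form a well-ordered initial segment. It is the same for $K$ and $K^+$; let $\alpha$ be its order type.

We assign a type to each node of the two trees. If the last entry of the node is $(x,n)$ with $x$ grounded, its type is the order type of $\{y:y<x\}$. All other nodes, including the two roots, have type $\infty$.

A node of type $\beta<\alpha$ has countably infinitely many children of each type $\gamma<\beta$, and no others. A node of type $\infty$ has countably infinitely many children of each type $\gamma<\alpha$. It also has countably infinitely many children of type $\infty$, because it can be continued by an infinite descending sequence, and no term of such a sequence is grounded. Hence a type-preserving isomorphism can be built level by level. ∎

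### 5.2 Proof of Theorem 1.4

The set in question is the image of the continuous map $g\mapsto g^k$ on $\mathbb N^{\mathbb N}$, so it is analytic.

Given a linear order $K$ on $\mathbb N$, we take disjoint rooted trees $T_0,\ldots,T_{k-1}$, where $T_0$ is a copy of $D(K^+)$ and the others are copies of $D(K)$. Let $X_K$ consist of their nodes and of points $q(m)$ for $m\in\mathbb Z/k^2\mathbb Z$. Let $f_K$ send each non-root node to its parent, the root of $T_i$ to $q(i)$, and $q(m)$ to $q(m+k)$. Then every point has finite depth, and $f_K$ has $k$ components, each consisting of a cycle of length $k$ and one of the trees.

We claim that $f_K$ has a $k$-th root if and only if $K$ is not a well-order.

If $K$ is not a well-order, then Lemma 5.1.1 lets us write $T_i=D(K)\times\{i\}$ for all $i$. We set
$$g(q(m))=q(m+1),\qquad g(t,i)=(t,i+1)\ \text{ for }i<k-1,\qquad g(t,k-1)=f_K(t,0).$$
Starting from $(t,i)$, we reach $f_K(t,0)$ after $k-i$ steps, and $f_K(t,i)$ after $i$ further steps. Thus $g^k=f_K$.

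Conversely, let $g^k=f_K$. By Lemma 2.1.1(3), the periodic points form a single cycle of $g$, of length $k^2$. Hence $g(q(0))$ does not lie on the cycle of $q(0)$ under $f_K$. As $g$ commutes with $f_K$, it maps the component containing $T_0$ into the component containing some $T_i$ with $i\ne0$.

The tree $T_0$ has an infinite branch $x_0,x_1,\ldots$, where $x_0$ is its root and $f_K(x_{m+1})=x_m$. For $m\ge1$, we have $\operatorname{dp}_g(x_m)>k$ by Lemma 2.1.1(1), so $g(x_m)$ is transient and lies in $T_i$. Moreover, $f_K(g(x_{m+1}))=g(x_m)$. Thus $T_i$ has an infinite branch, and $K$ is not a well-order. This proves the claim.

It remains to transfer $f_K$ to $\mathbb N$. All sets $X_K$ are infinite subsets of one countable set $\Omega$, obtained by dropping the condition that the sequences descend. All maps $f_K$ are restrictions of one self-map of $\Omega$. Whether a given element of $\Omega$ belongs to $X_K$ depends on only finitely many comparisons in $K$.

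Fix an enumeration of $\Omega$, and identify $X_K$ with $\mathbb N$ by listing its elements in that order. Each value of the resulting map $\mathbb N\to\mathbb N$ is determined by finitely many comparisons in $K$, so this map depends continuously on $K$. By the claim, we have a continuous reduction from a complete analytic set. ∎

## 6 Open problems

For connected maps, Theorems 1.2 and 1.3 leave one range of parameters undecided.

**Problem 6.1.** Let $k\ge3$ be fixed. Determine the complexity of deciding whether a connected map of height $2$ and unrestricted in-degree has a $k$-th root.

The running time in Proposition 4.1.4(1) is a polynomial whose degree grows with $k$.

**Question 6.2.** For connected maps on $N$ points with in-degree at most $\Delta$, can the existence of a $k$-th root be decided in time $c(k,\Delta)\,N^{O(1)}$, with an absolute constant in the exponent?

Finally, the algorithm in Remark 4.3.1 reads the whole table of values, although a polynomial of bounded degree has a much shorter description.

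**Question 6.3.** Can one decide in time $q^{o(1)}$ whether the self-map of $\mathbb F_q$ induced by a given quadratic polynomial has a square root?

## Appendix: Overview of notation

| Notation | Introduced in | Meaning |
|---|---|---|
| $\operatorname{per}(f)$ | Section 1 | set of periodic points of $f$ |
| $\operatorname{dp}_f(x)$ | Section 1 | number of steps from $x$ to a periodic point |
| $\mathrm{Root}(k,h,\Delta)$ | Definition 1.1 | $k$-th root problem for height at most $h$ and in-degree at most $\Delta$ |
| $\operatorname{ch}(q)$ | Subsection 2.1 | transient pre-images of the periodic point $q$ |
| $f_s$ | Subsection 3.1 | map of height $3$ associated with a family of integers |
| $f_G$ | Subsection 3.2 | map of height $2$ associated with a graph |
| $\iota(A)$, $\sigma(A)$ | Subsection 4.1 | number of fertile points of $A$; size of $f^{-1}(A)$ |
| $D(K)$, $K^+$ | Subsection 5.1 | tree of descending sequences; $K$ followed by the negative integers |
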